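\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PWa}{\mathcal{PW}_a}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The oscillation theorem]{A short proof of the oscillation theorem for measures with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

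\begin{abstract}
Mitkovski and Poltoratski found the supremum of the spectral gaps of real measures whose positive and negative parts are supported on two given closed sets. We give a short proof of their formula from textbook facts. It uses neither the Beurling--Malliavin theorems nor Poltoratski's gap theorem, which is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A finite measure $\sigma$ on $\R$ has the spectral gap $[-a,a]$ if
$$\hat\sigma(s)=\int e^{ist}\,d\sigma(t)=0\qquad\text{for } |s|\le a.$$
A real measure with this property has to change sign often. Eremenko and Novikov proved the following bound for the number $s(r,\sigma)$ of its sign changes on $(0,r)$.

\begin{theorem}[\cite{EN}]\label{ENthm}
A non-zero finite real measure $\sigma$ with the spectral gap $[-a,a]$ satisfies $\liminf_{r\to\infty}s(r,\sigma)/r\ge a/\pi$.
\end{theorem}

Mitkovski and Poltoratski turned this inequality into an exact formula. For closed sets $A,B\subset\R$, write $\MM_a(A,B)$ for the cone of finite real measures $\sigma=\sigma^+-\sigma^-$ with the spectral gap $[-a,a]$ whose Jordan components satisfy $\supp\sigma^+\subset A$, $\supp\sigma^-\subset B$. Put
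$$G(A,B)=\sup\{a>0:\ \MM_a(A,B)\ne\{0\}\},$$
where $\sup\emptyset=0$. The formula involves $d$-uniform sequences, which are defined in Section~\ref{prelim} by a density condition and an energy condition.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{main}
Let $A,B\subset\R$ be closed. Then
$$G(A,B)=\pi\sup\{d:\ \text{some $d$-uniform $\{\lambda_j\}$ has } \{\lambda_{2j}\}\subset A,\ \{\lambda_{2j+1}\}\subset B\}.$$
\end{theorem}

In \cite{MP} both inequalities are deduced from Poltoratski's gap theorem \cite{P}, which is the case $A=B$. The long proof of that theorem uses Toeplitz kernels, estimates in the Dirichlet space and the Beurling--Malliavin multiplier theorem \cite{BM1}. To obtain the required signs, \cite{MP} also uses the Beurling--Malliavin completeness theorem \cite{BM2} and a lemma on merging real zeros in pairs. Baranov, Belov and Ulanovskii \cite{BBU} gave a short deduction of the gap theorem from \cite{BM2} for separated sequences, a case first settled in \cite{MP0}. There the energy condition plays no role and no signs are prescribed. See \cite{HaM,P26} for surveys of the area.

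We prove Theorem~\ref{main} in full without any of these results. It follows from the next two statements.

\begin{theorem}\label{nec}
If $a>0$ and $\MM_a(A,B)\ne\{0\}$, then for some $d\ge a/\pi$ there is a $d$-uniform sequence $\{\lambda_j\}$ with $\{\lambda_{2j}\}\subset A$ and $\{\lambda_{2j+1}\}\subset B$.
\end{theorem}

\begin{theorem}\label{suf}
If $\{\lambda_j\}$ is $d$-uniform and $0<a<\pi d$, then there is a non-zero finite measure $\sigma=\sum c_j\delta_{\lambda_j}$ with $(-1)^jc_j\ge0$ and with the spectral gap $[-a,a]$.
\end{theorem}

The main point is that the energy condition can be handled one point at a time by Jensen's formula. Apply that formula to the Cauchy transform of a discrete measure, on a circle centered at an atom. It relates the mass of the atom, the logarithmic potential of the neighboring atoms, and the size of the transform on the circle. In Theorem~\ref{nec} we use it to bound the potential, and in Theorem~\ref{suf} to bound the mass. In both cases the radii come from one real-variable lemma, proved in Section~\ref{scale}.

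Several ideas are borrowed. The lemma of Section~\ref{scale} is a variant of Nazarov's lemma from the ``seventh proof'' of the multiplier theorem \cite{MNH}, with an explicit formula in place of his intervals with tails. Lemma~\ref{extreme} is de Branges' extreme point argument \cite[Theorem 66]{dB}, which was adapted to prescribed signs in \cite{MP}. The use of double zeros to protect the signs also appears in \cite{MP}. The rounding of an increasing argument in Lemma~\ref{mero} follows Havin and Mashreghi \cite{HM}; see also \cite{BH}. Counting zeros by rescaling $\log|F|$ is a standard device, as is the passage from decay of a Cauchy transform to a spectral gap (compare \cite[Lemma 5.1]{BBU}). Whatever we need of these arguments is proved below.

\section{Preliminaries}\label{prelim}

We write $z=x+iy$, $\br{x}=1+|x|$ and $d\Pi(t)=dt/(1+t^2)$. A measure $\mu$ is Poisson-finite if $\int\br t^{-2}d|\mu|(t)<\infty$. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of the running variables, and $f\asymp g$ means $f\lesssim g\lesssim f$.

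The Paley--Wiener space $\PWa$ consists of the entire functions of exponential type at most $a$ that belong to $L^2(\R)$. It is contained in $C_0(\R)$, and a finite measure has the spectral gap $[-a,a]$ if and only if it annihilates $\PWa$.

Besides the Krein--Milman and Hahn--Banach theorems and the reflection principle, we use three classical facts; see, for instance, \cite{L}.

\smallskip
\noindent\emph{Jensen's formula.} If $f$ is meromorphic in $\C$ and $f(z)\sim c(z-\lambda)^k$ as $z\to\lambda$, with $c\neq0$ and $k\in\Z$, then
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|f(\lambda+re^{i\phi})|\,d\phi=\log|c|+k\log r+\sum_{\xi\ne\lambda}\pm\log_+\frac r{|\lambda-\xi|}.
\end{equation}
The sum is over the zeros (sign $+$) and poles (sign $-$), with multiplicities.

\smallskip
\noindent\emph{The Herglotz representation.} A positive harmonic function in the upper half-plane $\C_+$ has the form $\tau y+\int y|z-t|^{-2}d\nu(t)$, where $\tau\ge0$ and $\nu\ge0$ is Poisson-finite.

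\smallskip
\noindent\emph{The Phragm\'en--Lindel\"of principle.} If $f$ is entire and $\int_0^{2\pi}\log_+|f(Re^{i\phi})|\,d\phi=o(R)$, then $f$ has exponential type zero. If it is also bounded on a line, it is constant.

\smallskip
A partition of $\R$ into intervals $I_n$, $n\in\Z$, of positive length, numbered from left to right, is \emph{short} if $|I_n|\to\infty$ as $|n|\to\infty$ and
$$\sum_n\frac{|I_n|^2}{1+\dist^2(0,I_n)}<\infty .$$
In particular, $|I_n|=o(\dist(0,I_n))$.

\begin{definition}\label{unif}
Let $d>0$. A strictly increasing sequence $\Lambda=\{\lambda_j\}_{j\in\Z}$ without finite accumulation points is \emph{$d$-uniform} if there is a short partition $\{I_n\}$ such that, with $\Delta_n=\#(\Lambda\cap I_n)$,
\begin{gather}
\Delta_n=d|I_n|+o(|I_n|)\quad\text{as }|n|\to\infty,\label{density}\\
\sum_n\frac{\Delta_n^2\log_+|I_n|-E_n}{1+\dist^2(0,I_n)}<\infty,\qquad
E_n=\sum_{\substack{\lambda,\lambda'\in\Lambda\cap I_n\\ \lambda\ne\lambda'}}\log|\lambda-\lambda'|.\label{energy}
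\end{gather}
\end{definition}

\begin{remark}
In \cite{MP} the two conditions are stated separately. They are to be understood on a common partition, as in \cite{P} and in the proof of \cite[Lemma 2.6]{MP}. With unrelated partitions Theorem~\ref{main} would be false; see Remark~\ref{two}.
\end{remark}

If $|I_n|\ge1$, the numerator in \eqref{energy} is a sum of non-negative terms:
\begin{equation}\label{numer}
\Delta_n\log|I_n|+\sum_{\substack{\lambda,\lambda'\in\Lambda\cap I_n\\ \lambda\ne\lambda'}}\log\frac{|I_n|}{|\lambda-\lambda'|}.
\end{equation}
Note also that a $d$-uniform sequence has $dr+o(r)$ points in each of $(0,r)$ and $(-r,0)$.

The quantity that enters Jensen's formula is the local potential
$$V(\lambda,r)=\sum_{\lambda'\in\Lambda\setminus\{\lambda\}}\log_+\frac r{|\lambda-\lambda'|}.$$
The next lemma bounds it in terms of the energy. Call $\lambda\in\Lambda\cap I_n$ \emph{inner} if it is neither the first nor the last point of $\Lambda\cap I_n$.

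\begin{lemma}\label{pot}
If $\Lambda$ is $d$-uniform, there are $M>0$ and $h:\Lambda\to[0,\infty]$ such that
$$V(\lambda,r)\le2Mr+h(\lambda)\quad(\lambda\in\Lambda,\ r>0),\qquad \sum_{\lambda\ \mathrm{inner}}\frac{h(\lambda)}{\br\lambda^2}<\infty.$$
\end{lemma}

\begin{proof}
Choose $M$ with $\Delta_n\le M|I_n|/4$ for all $n$, and put
$$e_{jk}=\log_+\frac{|j-k|}{M|\lambda_j-\lambda_k|},\qquad h(\lambda_j)=\sum_{k\ne j}e_{jk}.$$
Then $V(\lambda,r)\le h(\lambda)+2\sum_{m\ge1}\log_+(Mr/m)\le h(\lambda)+2Mr$.

Let $\lambda_j$ be inner and $e_{jk}>0$, so that $m=|j-k|>M|\lambda_j-\lambda_k|$. We claim that one can start at one of $\lambda_j,\lambda_k$ and make $\lceil m/4\rceil$ steps along $\Lambda$ towards the other while staying in one interval of the partition. This is clear if both points lie in the same interval. Otherwise, among the $m-1$ points between them, let $p$ lie in the interval of $\lambda_j$ and $q$ in that of $\lambda_k$. The others belong to intervals lying entirely between $\lambda_j$ and $\lambda_k$, so there are fewer than $m/4$ of them. Since $\lambda_j$ is inner, $p\ge1$. Hence $3\max(p,q)\ge p+q+1>3m/4$, which proves the claim.

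Let $\lambda,\lambda'\in I_n$ be the start and the end of this walk. Then $m\le4\Delta_n\le M|I_n|$ and $|\lambda-\lambda'|\le|\lambda_j-\lambda_k|$, so
$$e_{jk}\le\log\frac{|I_n|}{|\lambda-\lambda'|}.$$
Moreover, $\dist(\lambda_j,I_n)<m/M\le|I_n|$, whence $\br{\lambda_j}\gtrsim1+\dist(0,I_n)$ by shortness. Each pair $(\lambda,\lambda')$ arises from at most eight pairs $(j,k)$. The series therefore converges by \eqref{energy} and \eqref{numer}.
\end{proof}

\section{A Nazarov-type lemma and the associated partition}\label{scale}

\begin{lemma}\label{naz}
For every positive Poisson-finite measure $\mu$ there is a positive function $\ell\in L^1(\Pi)$ such that, with $\rho(x,t)=\ell(x)+|x-t|$,
\begin{gather}
|\ell(x)-\ell(t)|\le\tfrac12|x-t|,\qquad \sqrt{\br x}\lesssim\ell(x)\le\tfrac12\br x,\label{L1}\\
\sup_{x\in\R}\int\frac{\ell(t)\,dt}{\rho(x,t)^2}<\infty,\label{L2}\\
\lim_{|x|\to\infty}\int\frac{d\mu(t)}{\rho(x,t)^2}=0.\label{L3}
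\end{gather}
\end{lemma}

We call $\ell$ a \emph{scale function} for $\mu$. The Lipschitz condition implies that $\ell(t)\le\rho(x,t)$ and $\rho(t,x)\asymp\rho(x,t)$.

\begin{proof}
Let $\kappa(t)\ge1$ tend to infinity as $|t|\to\infty$, so slowly that $d\nu=\kappa\,d\mu+\sqrt{\br t}\,dt$ is Poisson-finite. Then $\nu([-R,R])=o(R^2)$. Starting from the origin, tile $[0,\infty)$ by consecutive intervals $Q=[c,c+r)$, taking each time the least positive integer $r$ with $\nu(Q)\le r^2$. Tile $(-\infty,0]$ in the same way by intervals $Q=(c-r,c]$.

The bound on $\nu([-R,R])$ shows that $r$ exists and $r\lesssim\br c$. We have $\nu(Q)\ge r\sqrt{\br c}$, and $\nu(Q)\ge(r-1)^2$ by minimality. Hence
$$\sqrt{\br c}\le r\lesssim\br c,\qquad \nu(Q)\asymp r^2,\qquad \sum_Q\frac{r^2}{\br c^2}<\infty.$$
For a small constant $\eta>0$ define
$$b_Q(x)=r\left(\frac{\br x}{\br c}\cdot\frac r{r+|x-c|}\right)^2,\qquad \ell=\eta\sup_Qb_Q.$$
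Since $r\lesssim\br c$, the expression in parentheses is $O(1)$ and its derivative is $O(1/r)$. Thus $b_Q\lesssim r$, and the functions $b_Q$ are uniformly Lipschitz. Also
$$b_Q(0)\lesssim1,\qquad b_Q\ge\frac r4\ \text{ on }Q,\qquad \int\frac{b_Q(x)}{\br x^2}\,dx=\frac{2r^2}{\br c^2}.$$
It follows that $\ell\in L^1(\Pi)$ and that \eqref{L1} holds if $\eta$ is small enough.

In \eqref{L2}, the range $|t-x|>\br x/2$ contributes at most $9\int\ell\,d\Pi$, because there $\br t\le3|t-x|$. If $|t-x|\le\br x/2$, then $b_Q(t)\lesssim b_Q(x)(1+|x-t|/r)^2$. Multiplying by $b_Q(t)^2$ and using $b_Q(t)\lesssim r$, we get
$$b_Q(t)^3\lesssim b_Q(x)\bigl(b_Q(t)+|x-t|\bigr)^2 .$$
The supremum over $Q$ gives $\ell(t)^3\lesssim\ell(x)\rho(x,t)^2$. So this range contributes at most a constant times $\int\ell(x)^{1/3}\rho(x,t)^{-4/3}dt=6$. This proves \eqref{L2}.

For $t\in Q$ we have $\rho(x,t)\ge\ell(t)\gtrsim r$, so the values of $\rho(x,\cdot)$ on $Q$ are comparable to each other. Since $\nu(Q)\lesssim\int_Q\ell\,dt$, \eqref{L2} gives $\int\rho(x,t)^{-2}d\nu(t)\lesssim1$. Hence the part of the integral in \eqref{L3} over $|t|>R$ is $O(1/\inf_{|t|>R}\kappa)$, uniformly in $x$. For fixed $R$, the remaining part tends to zero as $|x|\to\infty$.
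\end{proof}

By \eqref{L1},
\begin{equation}\label{slow}
\frac{\ell(t)}{\ell(x)},\ \frac{\br t}{\br x}\in\left[\frac12,\frac32\right]\qquad\text{whenever }|t-x|\le\ell(x).
\end{equation}
The map $x\mapsto x+\ell(x)$ is an increasing bijection of $\R$, so we may define
\begin{equation}\label{part}
x_0=0,\qquad x_{n+1}=x_n+\ell(x_n),\qquad J_n=(x_n,x_{n+1}]\qquad(n\in\Z).
\end{equation}
Then $|J_n|\to\infty$, and $\int_{J_n}\ell\,d\Pi\asymp|J_n|^2/\br{x_n}^2$ by \eqref{slow}. Hence \emph{$\{J_n\}$ is a short partition}. In particular, $\ell(x)=o(|x|)$.

\section{Extreme measures and their supports}\label{ext}

We will meet functions $F$ that satisfy
\begin{equation}\label{rep}
\log|F(z)|=\tau|y|+\int\frac{|y|\,d\nu(t)}{|z-t|^2},\qquad y\ne0,
\end{equation}
with $\tau\in\R$ and a real Poisson-finite measure $\nu$. For such $F$, and all $c\in\R$ and $r>0$,
\begin{equation}\label{area}
\frac1{r^3}\iint_{|z-c|<3r}\bigl|\log|F(z)|-\tau|y|\bigr|\,dx\,dy\lesssim\int\frac{d|\nu|(t)}{(r+|c-t|)^2}.
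\end{equation}
This follows from Fubini's theorem: bound the kernel in \eqref{rep} by $1/|z-t|$ if $|c-t|\le4r$, and by a constant times $r/|c-t|^2$ otherwise.

\begin{lemma}\label{extreme}
If $\MM_a(A,B)\ne\{0\}$, there is an entire function $F$, real on $\R$, which satisfies \eqref{rep} with $\tau\ge a$ and has the following property. Each zero $\lambda$ of $F$ satisfies either $\lambda\in A$ and $F'(\lambda)\ge1$, or $\lambda\in B$ and $F'(\lambda)\le-1$.
\end{lemma}

\begin{proof}
A finite real measure belongs to $\MM_a(A,B)$ exactly when it annihilates $\PWa$, is non-positive on the open set $\R\setminus A$, and is non-negative on the open set $\R\setminus B$. So the measures of norm at most $1$ in $\MM_a(A,B)$ form a convex weak-$*$ compact set. By the Krein--Milman theorem this set has an extreme point $\sigma\ne0$. We claim that
\begin{equation}\label{rigid}
\text{if $g\in L^\infty(|\sigma|)$ and $g\sigma$ annihilates $\PWa$, then $g$ is constant $|\sigma|$-a.e.}
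\end{equation}
Indeed, $\PWa$ is closed under conjugation on $\R$, so we may take $g$ real. After subtracting a constant and scaling, $\int g\,d|\sigma|=0$ and $|g|\le1$. Both measures $(1\pm g)\sigma$ then lie in our set, and so $g=0$.

Let $K(z)=\int(z-t)^{-1}d\sigma(t)$. If $f\in\PWa$ or $f(z)=e^{-iaz}$, then $(f(z)-f(t))/(z-t)$ belongs to $\PWa$ as a function of $t$. Therefore
\begin{equation}\label{div}
f(z)K(z)=\int\frac{f(t)\,d\sigma(t)}{z-t},\qquad z\notin\supp\sigma.
\end{equation}
If $K(z)=0$ at such a point, then \eqref{rigid} makes $t\mapsto1/(z-t)$ constant on $\supp\sigma$. This is impossible, since $\hat\sigma(0)=0$ forces the support to have at least two points. Thus $K$ has no zeros off the support. Put $F=1/K$.

The Cauchy transforms $K_\pm$ of $\sigma^\pm$ have non-positive imaginary parts in $\C_+$. So $\log(2|K_+-i|\,|K_--i|)$ is a positive harmonic majorant of the harmonic function $\log|K|$. Hence $\log|F|$ is a difference of positive harmonic functions in $\C_+$, and \eqref{rep} follows from the Herglotz representation and symmetry. Taking $f(z)=e^{-iaz}$ in \eqref{div} gives $|F(iy)|\ge ye^{ay}$ for $y>0$, so $\tau\ge a$.

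Suppose that $\supp\sigma$ has a finite accumulation point $\xi$. Take two disjoint intervals of positive $|\sigma|$-measure at a positive distance from $\xi$. Some non-trivial linear combination $f$ of their indicators has $\int f\,d\sigma=0$. By \eqref{rigid} and the Hahn--Banach theorem, there are $f_n\in\PWa$ converging to $f$ in $L^1(|\sigma|)$. By \eqref{div},
$$\log|f_n(z)|\le C+\log|F(z)|-\log|y|.$$
The right side is locally integrable in the plane by \eqref{area}. By the sub-mean value inequality the $f_n$ are locally uniformly bounded. So a subsequence converges to an entire function, which equals $f$ almost everywhere with respect to $|\sigma|$. This function vanishes on $\supp\sigma$ near $\xi$ but not identically, a contradiction.

Thus $\sigma$ has discrete support, and $F$ is entire with zero set $\supp\sigma$. It remains to note that $F'(\lambda)=1/\sigma(\{\lambda\})$ at each zero $\lambda$, and that $\|\sigma\|\le1$.
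\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $\Lambda$ be the zero set of the function $F$ from Lemma~\ref{extreme}. Since $F'$ has opposite signs at consecutive zeros, $\Lambda$ alternates between $A$ and $B$. We show that $\Lambda$ is $\tau/\pi$-uniform. Take a scale function $\ell$ for $|\nu|$ and the partition \eqref{part}, and put
$$u_n(z)=\frac1{|J_n|}\log\bigl|F(x_n+|J_n|z)\bigr|.$$
By \eqref{area} and \eqref{L3}, $u_n\to\tau|y|$ in $L^1$ of the disc $|z|<3$ as $|n|\to\infty$.

Take Laplacians and divide by $2\pi$. We find that the positive measures
$$\frac1{|J_n|}\sum_{\lambda\in\Lambda}\delta_{(\lambda-x_n)/|J_n|}$$
converge in this disc, as distributions and hence weakly, to $\tau/\pi$ times Lebesgue measure on the real axis. The limit has no atoms, so the masses of $(0,1]$ converge. That is, $\#(\Lambda\cap J_n)/|J_n|\to\tau/\pi$, which is \eqref{density}.

Next, apply \eqref{jensen} to $F$ at $\lambda\in\Lambda\cap J_n$ and average over $|J_n|\le r\le2|J_n|$. Since $|F'(\lambda)|\ge1$, we obtain
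$$\log|J_n|+V(\lambda,|J_n|)\le|J_n|\iint_{|z|<3}|u_n|\,dx\,dy\lesssim|J_n|.$$
Summing over the $O(|J_n|)$ points of $\Lambda\cap J_n$ shows that the expression \eqref{numer} for $J_n$ is $O(|J_n|^2)$. So \eqref{energy} follows from the shortness of $\{J_n\}$.
\end{proof}

\section{Annihilating measures with prescribed signs}\label{constr}

We will construct the Cauchy transform of the measure in Theorem~\ref{suf} from its argument on $\R$.

\begin{lemma}\label{mero}
Let $\ell$ be a scale function and let $0<a<\pi d$. There is $\gamma>0$, depending only on $\ell$, $a$ and $d$, with the following property. Let $\beta>0$, and let $N:\R\to\Z$ be a step function, with jumps $\pm1$ on a locally finite set, such that
\begin{equation}\label{reg}
\sup_{|t-x|\le\ell(x)}|N(t)-N(x)-d(t-x)|=o(\ell(x))\quad\text{as }|x|\to\infty.
\end{equation}
Then there is a meromorphic function $H\not\equiv0$ in $\C$ such that
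\begin{itemize}
\item[(i)] all poles of $H$ are simple and lie at upward jumps of $N$;
\item[(ii)] $(-1)^{N(x)}H(x)\ge0$ for real $x$ other than the jumps of $N$;
\item[(iii)] for some constant $C$ and all non-real $z$,
\begin{equation}\label{H}
\log|H(z)|\le-a|y|-\gamma\ell(x)+\beta\ell(x)\log_+\frac{\ell(x)}{|y|}+C\log\frac{(2+|z|)^2}{|y|}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: two Cauchy integrals.} Put $\zeta(t)=t-i\ell(t)$. For real measurable $f=O(\ell)$ and $z\in\C_+$ define
$$Sf(z)=\int\frac{1+z^2}{t-z}f(t)\,d\Pi(t),\qquad Tf(z)=\int\frac{1+z^2}{\zeta(t)-z}f(t)\,d\Pi(t).$$
We have $\Im Sf(z)=\int y|t-z|^{-2}f(t)\,dt-y\int f\,d\Pi$. So $\Im Sf$ is bounded on bounded subsets of $\C_+$ and has boundary values $\pi f$ at the points of continuity of $f$. The function $Tf$ is analytic across $\R$. Put
$$\Omega(x)=\Im T\ell(x)=\int\frac{(1+x^2)\,\ell(t)^2}{|\zeta(t)-x|^2}\,d\Pi(t).$$
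We claim that there is $C_0\ge1$, depending only on $\ell$, such that whenever $|f|\le\ell$,
\begin{align}
|(Tf)'(z)|&\le C_0&&(y\ge0),\label{a}\\
\Omega(x)&\ge\ell(x)/C_0,\label{b}\\
|Sf(z)-Tf(z)|&\le C_0\Bigl(y+\Omega(x)+\ell(x)\log_+\frac{\ell(x)}y\Bigr)&&(y>0).\label{c}
\end{align}
The $z$-derivative of $(1+z^2)/(\zeta-z)$ is $(1+\zeta^2)/(\zeta-z)^2-1$. Since $|1+\zeta(t)^2|\lesssim1+t^2$ and $|\zeta(t)-z|\gtrsim\rho(x,t)$, \eqref{a} follows from \eqref{L2} and $\ell\in L^1(\Pi)$. For \eqref{b}, restrict the integral to $|t-x|\le\ell(x)$ and use \eqref{slow}. For \eqref{c}, start from
$$|Sf(z)-Tf(z)|\le\int\frac{\bigl((1+x^2)+y^2\bigr)\,\ell(t)^2}{|t-z|\,|\zeta(t)-z|}\,d\Pi(t).$$
The denominator is at least $y\ell(t)$, so the term with $y^2$ contributes at most $y\int\ell\,d\Pi$. Consider the term with $1+x^2$. If $|t-x|>\ell(x)$, then $\ell(t)\le\frac32|t-x|$, and so the denominator is at least $\frac12|\zeta(t)-x|^2$. This range contributes at most $2\Omega(x)$. By \eqref{slow}, the remaining range contributes at most a constant times
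$$\ell(x)\int_{|t-x|\le\ell(x)}\frac{dt}{|t-z|}\lesssim\ell(x)\Bigl(1+\log_+\frac{\ell(x)}y\Bigr).$$
Together with \eqref{b}, this proves \eqref{c}.

Fix $\varepsilon>0$ with $a+4C_0\varepsilon<\pi d$, and put $\gamma=\varepsilon/(2C_0)$.

\smallskip
\emph{Step 2: the modulus.} Let $p$ be the continuous function that is linear on each interval $J_n$ from \eqref{part} and equals $N$ at the points $x_n$. By \eqref{reg} and \eqref{slow}, $p'(x)\to d$ and $N(x)-p(x)=o(\ell(x))$ as $|x|\to\infty$. Let $w=0$ on a large interval $[-X,X]$ and $w=N-p$ outside it. We take $X$ so large that
$$|w|\le C_0^{-1}\min(\varepsilon/2,\beta)\,\ell\quad\text{on }\R.$$
Define
$$\Phi(z)=i(a+2C_0\varepsilon)z+i\varepsilon\,T\ell(z)+Sw(z)-Tw(z),\qquad z\in\C_+.$$
By \eqref{a}, $\Re(iT\ell(z))\le-\Omega(x)+C_0y$. With \eqref{c} and \eqref{b} this gives
\begin{equation}\label{RePhi}
\Re\Phi(z)\le-ay-\gamma\ell(x)+\beta\ell(x)\log_+\frac{\ell(x)}y.
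\end{equation}

\smallskip
\emph{Step 3: the argument.} On $\R$ we have $\Im\Phi=\pi w+\psi$, where $\psi$ is smooth and $\psi'\le a+4C_0\varepsilon<\pi d$ by \eqref{a}. The locally bounded function $\theta=\pi N-\pi w-\psi$ equals $\pi p-\psi$ for large $|x|$, so it is increasing near $-\infty$ and near $+\infty$. Consequently
$$m(x)=\Bigl\lfloor\frac1{2\pi}\sup_{t\le x}\theta(t)\Bigr\rfloor$$
is a non-decreasing integer-valued function for which $\theta-2\pi m$ is bounded.

Let $\Theta$ be analytic in $\C_+$, with $\Im\Theta$ equal to the Poisson integral of $\theta-2\pi m$. Since $\Im\Theta$ is bounded, $|\Theta'(z)|\lesssim1/y$. Integrating along the polygonal path through $i$, $iR$, $x+iR$ and $z$, where $R=2+|z|$, we get
\begin{equation}\label{Theta}
|\Theta(z)|\lesssim\log\frac{(2+|z|)^2}y.
\end{equation}
Put $H=e^{\Phi+\Theta}$ in $\C_+$ and $H(\bar z)=\overline{H(z)}$. Then \eqref{H} follows from \eqref{RePhi} and \eqref{Theta}.

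The function $\Im(\Phi+\Theta)$ is bounded on bounded subsets of $\C_+$, and has boundary values $\pi(N-2m)$ off a locally finite set. Fix $\xi\in\R$, and let $k\in\Z$ be the jump of $N-2m$ at $\xi$, possibly zero. Near $\xi$, the imaginary part of $\Phi+\Theta+k\log(z-\xi)$ is bounded and has the constant boundary value $\pi(N-2m)(\xi+)$ on both sides of $\xi$. By the reflection principle,
$$H(z)=(-1)^{N(\xi+)}(z-\xi)^{-k}e^{g(z)}$$
with $g$ analytic near $\xi$ and real on $\R$. Since $m$ is non-decreasing, $k$ does not exceed the jump of $N$ at $\xi$. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suf}]
Let $\{I_n\}$ be the partition from Definition~\ref{unif}, and take $M$ and $h$ from Lemma~\ref{pot}. The measure
$$\mu=\sum_{\lambda\ \mathrm{inner}}h(\lambda)\delta_\lambda+\sum_n|I_n|\,\mathbf 1_{I_n}(t)\,dt$$
is Poisson-finite. Let $\ell$ be a scale function for $\mu$, and let $\gamma$ be given by Lemma~\ref{mero}. Choose $0<\beta<1$ so small that
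\begin{equation}\label{beta}
(2M+1)\beta+\tfrac32\beta\log(3/\beta)\le\gamma/4.
\end{equation}
Call $\lambda\in\Lambda$ \emph{good} if it is inner and $h(\lambda)\le\beta\ell(\lambda)$, and \emph{bad} otherwise. Let $N$ be the step function that vanishes on $(\lambda_0,\lambda_1)$, jumps by $+1$ at the good points and jumps by $-1$ at the bad ones. Then $(-1)^N=(-1)^j$ on $(\lambda_j,\lambda_{j+1})$.

\smallskip
\emph{Step 1: $N$ satisfies \eqref{reg}.} Put $W=[x-\ell(x),x+\ell(x)]$ and let $|x|\to\infty$. By \eqref{L3},
$$\mu\bigl([x-2\ell(x),x+2\ell(x)]\bigr)=o(\ell(x)^2).$$
An interval $I_n$ that meets $W$ contributes at least $|I_n|\min(|I_n|,\ell(x))$ to this mass. So all such intervals have length $o(\ell(x))$. By \eqref{density}, every interval $J\subset W$ then contains $d|J|+o(\ell(x))$ points of $\Lambda$, uniformly in $J$.

It remains to see that $W$ contains only $o(\ell(x))$ bad points. For the points that are not inner, this holds because $|I_n|\to\infty$. For the inner ones, it holds because each carries $\mu$-mass at least $\beta\ell(x)/2$.

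\smallskip
\emph{Step 2: the masses.} Let $H$ be the function from Lemma~\ref{mero}, and let $c_j$ be its residue at $\lambda_j$. By (i) and (ii), $(-1)^jc_j\ge0$, and $c_j=0$ unless $\lambda_j$ is good.

Suppose $c_j\ne0$. Apply \eqref{jensen} to $H$ at $\lambda=\lambda_j$ with $r=\beta\ell(\lambda)$, and drop the terms coming from zeros:
$$\log|c_j|\le\log r+V(\lambda,r)+\frac1{2\pi}\int_0^{2\pi}\log|H(\lambda+re^{i\phi})|\,d\phi.$$
Since $\lambda$ is good, $V(\lambda,r)\le(2M+1)\beta\ell(\lambda)$. The mean value of $\log|\sin\phi|$ is $-\log2$, so by \eqref{H} and \eqref{slow} the last term is at most
$$\bigl(-\tfrac12\gamma+\tfrac32\beta\log(3/\beta)\bigr)\ell(\lambda)+O(\log(2+|\lambda|)).$$
Hence, by \eqref{beta},
$$\log|c_j|\le-\tfrac14\gamma\,\ell(\lambda_j)+O(\log(2+|\lambda_j|)).$$
As $\ell(x)\gtrsim\sqrt{\br x}$ and $\Lambda$ has $O(R)$ points in $[-R,R]$, the measure $\sigma=\sum c_j\delta_{\lambda_j}$ is finite.

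\smallskip
\emph{Step 3: the gap.} For $-a<s<a$ the function
$$D_s(z)=e^{isz}H(z)-\int\frac{e^{ist}\,d\sigma(t)}{z-t}$$
is entire, because the poles cancel. The integral is at most $\|\sigma\|/|y|$ in modulus. So \eqref{H} and $\ell(x)=o(|x|)$ give
$$\log_+|D_s(Re^{i\phi})|\le o(R)\Bigl(1+\log\frac1{|\sin\phi|}\Bigr),\qquad R\to\infty,$$
uniformly in $\phi$. By \eqref{H} again, $e^{isz}H(z)$ decays exponentially along the imaginary axis. Hence $D_s(iy)\to0$ as $y\to\pm\infty$, and $D_s\equiv0$ by the Phragm\'en--Lindel\"of principle.

Taking $s=0$ shows that $H$ is the Cauchy transform of $\sigma$, so $\sigma\ne0$. Multiplying the identity $D_s(iy)=0$ by $iy$ and letting $y\to\infty$ gives $\hat\sigma(s)=0$ for $|s|<a$. By continuity $\hat\sigma$ vanishes on $[-a,a]$.
\end{proof}

\section{The gap formula and sign changes}\label{last}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{nec} gives the inequality $\le$. Conversely, let $\{\lambda_j\}$ be $d$-uniform with $\{\lambda_{2j}\}\subset A$ and $\{\lambda_{2j+1}\}\subset B$. For each $0<a<\pi d$, the measure from Theorem~\ref{suf} is a non-zero element of $\MM_a(A,B)$. Hence $G(A,B)\ge\pi d$.
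\end{proof}

The sets $A$ and $B$ were never assumed disjoint, so the case $A=B$ gives the gap theorem in the form used in \cite{MP}. Theorem~\ref{ENthm} needs only Theorem~\ref{nec}. As in \cite[Section 6]{MP}, let $s(r,\sigma)$ be the least degree of a non-zero real polynomial $q$ with $q\sigma\ge0$ on $(0,r)$, or infinity if there is none.

\begin{proof}[Proof of Theorem~\ref{ENthm}]
Apply Theorem~\ref{nec} with $A=\supp\sigma^+$ and $B=\supp\sigma^-$. The resulting sequence has $k=dr+o(r)$ points in $(0,r)$, where $d\ge a/\pi$. A polynomial $q$ as above satisfies $(-1)^jq(\lambda_j)\ge0$ at these points. If $\deg q\le k-2$, its divided difference $\sum_jq(\lambda_j)/\prod_{i\ne j}(\lambda_j-\lambda_i)$ over these points is zero. No two terms of this sum have opposite signs, so $q$ has $k$ zeros, which is impossible. Thus $s(r,\sigma)\ge k-1$.
\end{proof}

\begin{remark}\label{two}
The following example shows why Definition~\ref{unif} needs a common partition. Take a short partition $\{I_n\}$ with integer lengths $m_n\ge4$ such that $m_n\asymp|x|/\log^2|x|$ for $x\in I_n$ and large $|n|$. Let $C_n$ be the interval of length $\sqrt{m_n}$ concentric with $I_n$, and let $\Lambda$ consist of $m_n$ points spread evenly over each $C_n$. Then \eqref{density} holds on $\{I_n\}$ with $d=1$. Condition \eqref{energy} holds on the short partition formed by the $C_n$ and the gaps between them, since the expression \eqref{numer} for $C_n$ is $O(m_n^2)$.

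Suppose that some $\Gamma\subset\Lambda$ is $d$-uniform with $d>0$, and apply Lemma~\ref{pot} to $\Gamma$. There are $(d+o(1))2^k$ points of $\Gamma$ in $[2^k,2^{k+1}]$. For large $k$, at least $d2^k/3$ of them are inner and lie in intervals $C_n$ containing at least $dm_n/2$ points of $\Gamma$. Each such point $\lambda$ has
$$h(\lambda)\ge V(\lambda,m_n)-2Mm_n\gtrsim m_n\log m_n\asymp2^k/k.$$
Since $\sum1/k=\infty$, this contradicts Lemma~\ref{pot}. Hence $G(\Lambda,\Lambda)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBU} A. Baranov, Yu. Belov and A. Ulanovskii, \emph{Gap theorem for separated sequences without pain}, arXiv:1509.01030.

\bibitem{BH} Yu. Belov and V. Havin, \emph{The Beurling--Malliavin multiplier theorem and its analogs for the de Branges spaces}, arXiv:1309.7130.

\bibitem{BM1} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

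\bibitem{BM2} A. Beurling and P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. \textbf{118} (1967), 79--93.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{EN} A. Eremenko and D. Novikov, \emph{Oscillation of Fourier integrals with a spectral gap}, J. Math. Pures Appl. \textbf{83} (2004), 313--365; arXiv:math/0301060.

\bibitem{HaM} A. Hartmann and M. Mitkovski, \emph{Kernels of Toeplitz operators}, arXiv:1511.08326.

\bibitem{HM} V. Havin and J. Mashreghi, \emph{Admissible majorants for model subspaces of $H^2$, Part II: fast winding of the generating inner function}, Canad. J. Math. \textbf{55} (2003), 1264--1301.

\bibitem{L} B. Ya. Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.

\bibitem{MNH} J. Mashreghi, F. L. Nazarov and V. P. Havin, \emph{Beurling--Malliavin multiplier theorem: the seventh proof}, St. Petersburg Math. J. \textbf{17} (2006), 699--744.

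\bibitem{MP0} M. Mitkovski and A. Poltoratski, \emph{P\'olya sequences, Toeplitz kernels and gap theorems}, Adv. Math. \textbf{224} (2010), 1057--1070.

\bibitem{MP} M. Mitkovski and A. Poltoratski, \emph{Determinacy for measures}, arXiv:1406.0025.

\bibitem{P} A. Poltoratski, \emph{Spectral gaps for sets and measures}, Acta Math. \textbf{208} (2012), 151--209.

\bibitem{P26} A. Poltoratski, \emph{Complex analysis in completeness, spectral and scattering problems}, arXiv:2608.28801.

\end{thebibliography}

\end{document}
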